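\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\HW}{\operatorname{HW}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Brake orbits and Seifert's conjecture]{Brake orbits on convex
hypersurfaces: Seifert's conjecture and action-index relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


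\begin{abstract}
We study brake orbits, i.e., symmetric closed Reeb orbits, on strictly
convex hypersurfaces in $\R^{2n}$ invariant under the reversal of
momenta. Seifert's conjecture predicts at least $n$ such orbits.
Assuming neither non-degeneracy nor central symmetry, we prove this
bound unless two resonances occur together: the reciprocals of the
actions are rationally dependent, and some Floquet multiplier is a
root of unity of even order. There are always at least $\min\{n,3\}$
brake orbits. We also prove an action-index relation and an
``$n$ or infinity'' theorem for brake orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the number of closed Reeb orbits on a star-shaped
hypersurface $M\subset\R^{2n}$ invariant under the involution
$\rho(q,p)=(q,-p)$. A simple closed orbit is a \emph{brake orbit} if
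it meets the fixed locus $L=\{p=0\}$. In a mechanical system, such an
orbit oscillates between two positions of rest.

The expectation that a Reeb flow on the standard sphere $S^{2n-1}$ has
at least $n$ simple closed orbits has its origin in a question about
brake orbits: Seifert, \cite{Se}, asked in 1948 whether a potential
well homeomorphic to an $n$-disk always carries $n$ of them. (For
kinetic plus potential Hamiltonians, a proof has been announced in
\cite{GGP}.) For $\rho$-invariant convex hypersurfaces, the bound $n$
is known in the following cases:
\begin{itemize}
\item $M$ is also centrally symmetric, \cite{LiZ}; see \cite{LZZ} for
  earlier work;
\item the flow, or at least every chord with all its iterates, is
  non-degenerate, \cite{KKK,MS};
\item $n=2$, where there are two or infinitely many brake orbits,
  \cite{FK}, or $n=3$, \cite{MS}.
\end{itemize}

For the count of all closed orbits more is known. G\"urel, \cite{Gu},
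obtained upper bounds and an action-index relation for perfect Reeb
flows, in support of the conjecture that the number of simple closed
orbits is $n$ or infinite. \c Cineli, Ginzburg and G\"urel,
\cite{CGG1}, proved that a dynamically convex flow with finitely many
simple closed orbits has one-dimensional filtered symplectic homology.
They deduced the lower bound $n$ without non-degeneracy assumptions,
and cases of the ``$n$ or infinity'' conjecture; see also \cite{CGG2}.
These theorems do not settle the problem for brake orbits, because a
flow with finitely many brake orbits can have infinitely many other
closed orbits; see Example \ref{ex:res}.

We prove Seifert's bound in every dimension under either one of two
non-resonance conditions, both of which allow totally degenerate
orbits. This is Theorem \ref{thm:main}, the main result of the paper.
It also gives three brake orbits for every $n\geq 3$ with no
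non-resonance condition. Theorem \ref{thm:HZ} is a higher-dimensional
version of the ``two or infinity'' theorem of \cite{FK}. Both rest on
Theorem \ref{thm:res}, which says that a convex flow with finitely
many brake orbits has the smallest possible homology of chords. We do
not settle the conjecture when both conditions fail and $n\geq 4$; see
Remark \ref{rmk:open}.

\subsection{Main results}
Throughout, $n\geq 2$ and $M=\{H=1\}$, where $H$ is homogeneous of
degree two, smooth and positive away from the origin, and
$H\circ\rho=H$. On $M$, the Hamiltonian flow $\varphi_t$ of $H$ is the
Reeb flow of $(p\,dq-q\,dp)/2$. We denote by $\A(x)$ the action
(period) of a closed orbit $x$, by $\Delta(x)$ its mean index, and by
$\mu_-(x)$ its lower semi-continuous Conley--Zehnder index. The Floquet
multipliers of $x$ are the eigenvalues of its linearized Poincar\'e
return map. We call $x$ \emph{strongly non-degenerate} if none of them
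is a root of unity.

A \emph{chord} is an orbit segment of positive length (duration) that
begins and ends on $L\cap M$. It has an index $i(c)\in\Z$, defined in
Section \ref{sec:index}. The shortest chord of an ellipsoid has index
one.

\begin{Definition}
The hypersurface $M$ is \emph{real dynamically convex} if $i(c)\geq 1$
for every chord $c$, and $\mu_-(x^k)\geq n+1$ for every brake orbit
$x$ and all $k\in\N$.
\end{Definition}

This is a variant of the condition used in \cite{KKK}. It holds when
$M$ is strictly convex, by which we mean that the Hessian of $H$ is
positive definite; see Section \ref{sec:index} and \cite{HWZ}.

In Section \ref{sec:gf} we attach a graded $\F_2$-vector space $\HW^t$
to every \emph{regular} $t>0$, i.e., to every $t$ that is not the
length of a chord. It is a finite-dimensional substitute for the
filtered wrapped Floer homology of $L$. An isolated chord has local
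homology $\HW(c)$, and we call it \emph{visible} if $\HW(c)\neq 0$. A
brake orbit is visible if it carries a visible chord. For instance,
this is so when $1$ is not one of its Floquet multipliers.

\begin{Theorem}
\label{thm:res}
Let $M$ be real dynamically convex, with finitely many brake orbits.
Then $\dim\HW^t=1$ for every regular $t$. Furthermore, any two visible
brake orbits $x$ and $y$ satisfy
$$
\frac{\Delta(x)}{\A(x)}=\frac{\Delta(y)}{\A(y)}.
$$
\end{Theorem}

\begin{Corollary}
\label{cor:inf}
Let $M$ be real dynamically convex, and let $x\neq y$ be strongly
non-degenerate brake orbits. If $\Delta(x)/\A(x)\neq\Delta(y)/\A(y)$
or $\A(x)/\A(y)\in\Q$, then $M$ has infinitely many brake orbits.
\end{Corollary}

\begin{Theorem}
\label{thm:main}
A real dynamically convex hypersurface $M\subset\R^{2n}$ has at least
$\min\{n,3\}$ brake orbits. It has at least $n$ brake orbits if one of
the following conditions holds:
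\begin{itemize}
\item[(i)] no Floquet multiplier of a brake orbit is a root of unity
  of even order;
\item[(ii)] the reciprocals of the actions of the brake orbits are
  linearly independent over $\Q$.
\end{itemize}
\end{Theorem}

Condition (i) permits the multiplier $1$ with any multiplicity, and
(ii) places no restriction on the linearized flow. In the opposite
direction, we have

\begin{Theorem}
\label{thm:HZ}
Let $M$ be real dynamically convex, with all brake orbits strongly
non-degenerate. Assume that no brake orbit has a negative real Floquet
multiplier, or that \emph{(ii)} holds. Then $M$ has exactly $n$ or
infinitely many brake orbits.
\end{Theorem}

The two alternative hypotheses here parallel those of the two upper
bounds in \cite{Gu}, but perfectness is not assumed.

\begin{Remark}
The plan of the proof of Theorem \ref{thm:res}, which combines index
recurrence, a bound on the length of bars and the Smith inequality,
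comes from \cite{CGG1}. That paper builds in turn on \cite{GG,LZ,Sh}.
Localization is applied to brake orbits in \cite{MS}. Two difficulties
are specific to chords. First, the Euler characteristic of $\HW^t$
varies with $t$; this is overcome in Lemma \ref{lem:one}. Second, even
iterates of a chord are fixed by time reversal, and hence
Lusternik--Schnirelmann theory does not bound their contribution.
Lemmas \ref{lem:key} and \ref{lem:last} take its place.
\end{Remark}

\begin{Remark}
\label{rmk:open}
When $n\geq 4$ and both (i) and (ii) fail, we prove only the bound
three. We cannot exclude that a chord is invisible while its double
has local homology in two distant degrees. The model for this is the
function $u^3-u|v|^2$ with the involution $v\mapsto -v$.
\end{Remark}

\subsection{Examples}

\begin{Example}[Convex wells]
If $V$ has positive definite Hessian and a minimum at $0$, every
regular level of $|p|^2/2+V(q)$ is strictly convex. The same is true
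for any Hamiltonian that is even in $p$ and has positive definite
Hessian and a minimum at $0$. The ellipsoid given by
$H=\sum\omega_j|z_j|^2/2$, where $z=q+ip$, has exactly $n$ brake
orbits when the $\omega_j$ are pairwise incommensurable. Thus the
bound $n$ is sharp.
\end{Example}

\begin{Example}[Few brake orbits, many closed orbits]
\label{ex:res}
Take the ellipsoid in $\C^3$ with $\omega=(1,\sqrt2,1+\sqrt2)$. Let
$H'$ define a nearby ellipsoid with rational frequencies satisfying
$\omega'_3=\omega'_1+\omega'_2$. The function
$g=(\operatorname{Im}z_1z_2\bar z_3)^2/|z|^6$ is preserved by both
flows and by $\rho$, and it vanishes on $L$. Let $\psi$ be a smooth
function equal to $0$ near $0$ and to $1$ near $\max g$. Then
$H+\psi(g)(H'-H)$ defines a strictly convex hypersurface. Orbits
starting on $L$ are unchanged, so there are exactly three brake
orbits. Yet an open set is filled with closed orbits.
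\end{Example}

\section{Preliminaries}

Homology is taken with coefficients in $\F_2$. Since
$\rho\varphi_t=\varphi_{-t}\rho$, every chord lies on a brake orbit. A
brake orbit $x$ of period $2a$ meets $L$ at exactly two points, $z_0$
and $z_1=\varphi_a(z_0)$. Its chords are $c_e^k$, where $e\in\{0,1\}$
and $k\in\N$; the chord $c_e^k$ starts at $z_e$ and has length $ka$.
Time reversal exchanges $c_0^k$ and $c_1^k$ when $k$ is odd, and fixes
each of them when $k$ is even.

\subsection{The index of a chord}
\label{sec:index}
For a path $\ell\colon[0,T]\to\operatorname{Lag}(\R^{2n})$, let
$I(\ell)\in\Z$ be its lower semi-continuous Maslov index relative to
$\ell(0)$, and call $\dim(\ell(0)\cap\ell(T))$ its nullity; see
\cite{Lo,RS}. This index is symplectically invariant and additive
under direct sums, and it is constant along homotopies of constant
nullity. Under a small perturbation, $I$ cannot decrease, its sum with
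the nullity cannot increase, and the change depends only on the motion
of the end points. We measure rotations of $\R^2$ in the direction of
the flow of $q^2+p^2$. The normalization is that a line rotated
through the angle $-\pi\theta$ has $I=\lceil\theta\rceil-1$.

For a chord $c$ of length $T$ starting at $z$, take
$\ell(t)=D\varphi_t(z)^{-1}L$ and set
$$
i(c)=I(\ell)+1,\qquad \nu(c)=\dim(\ell(0)\cap\ell(T))-1.
$$
Here $\nu(c)\geq0$, since the intersection contains $z$. When $M$ is
strictly convex, all crossings are positive and
$I(\ell)=\sum_{0<t<T}\dim(\ell(0)\cap\ell(t))$. Hence $i(c)\geq1$.

We need the following form of the Bott-type iteration formula; cf.\
\cite{LiZ,LZZ}.

\begin{Lemma}
\label{lem:index}
For every brake orbit $x$ there are real numbers
$\theta_1,\dotsc,\theta_n$ with the following properties. Set
$\sigma=\sum\theta_j$ and $E(k)=\sum\lfloor k\theta_j\rfloor$ for
$k\in\Z$, and let $m$ be any common denominator of the rational
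$\theta_j$. Then, for $k\in\N$:
\begin{itemize}
\item[(a)] $\sum\lceil k\theta_j\rceil-n+1\leq i(c_e^k)\leq
  i(c_e^k)+\nu(c_e^k)\leq E(k)$.
\item[(b)] $\nu(c_e^k)$ and $i(c_e^k)-E(k)$ depend only on $e$ and
  $\gcd(k,m)$.
\item[(c)] If $i(c_e^k)+\nu(c_e^k)=E(k)$, the same equality holds for
  every divisor of $k$.
\item[(d)] $i(c_0^k)-i(c_1^k)$ is zero for odd $k$ and takes one value
  for all even $k$. This value is zero if $x$ has no negative real
  Floquet multiplier.
\item[(e)] If no Floquet multiplier of $x$ is a root of unity of even
  order, then $\nu(c_e^{2k})=\nu(c_e^k)$.
\item[(f)] $\Delta(x)=2\sigma$ and $\mu_-(x^k)\leq E(k)-E(-k)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Phi(t)=D\varphi_{at}(z_0)$, $\ell(t)=\Phi(t)^{-1}L$ and
$A=\Phi(2)^{-1}$. Then $i(c_e^k)-1$ is the index of
$\ell|_{[e,e+k]}$. The anti-symplectic involution
$R_k=\Phi(k)^{-1}\rho\Phi(k)=A^k\rho$ has fixed space $\ell(k)$, and
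$R_k\ell(t)=\ell(2k-t)$. In particular,
\begin{equation}
\label{eq:null}
\ell(e)\cap\ell(e+k)=\Fix R_e\cap\ker(A^k-1).
\end{equation}
The eigenvalues of $A$ are the Floquet multipliers together with
$1,1$. This proves (e).

Write the real Jordan decomposition as $A=A_0\exp Y$. Here $A_0$ is
semisimple with spectrum on the unit circle, and $Y$ has real spectrum
and commutes with $A_0$. By uniqueness, $\rho A_0\rho=A_0^{-1}$ and
$\rho Y\rho=-Y$. The group generated by $A_0$ and $\rho$ has compact
closure. Hence there is a compatible complex structure for which $A_0$
is unitary and $\rho$ is a conjugation. Then $A_0$ is a symmetric
unitary matrix, and it is diagonal in some orthonormal basis of $L$.
Thus $\R^{2n}$ splits into $n$ symplectic planes, each meeting $L$ in
a line, on which $A_0$ rotates through angles $-2\pi\theta_j$. Let
$U(t)$ rotate these planes through the angles $-\pi\theta_jt$.

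For $s\in[0,1]$, consider the involutions
$$
R_k^s=(A_0e^{sY})^k\rho=e^{skY/2}R_k^0e^{-skY/2},
\qquad \Fix R_k^0=U(k)L.
$$
After adding a suitable integer to $\theta_1$, we can find a family of
paths $\ell^s\colon[0,1]\to\operatorname{Lag}(\R^{2n})$ from $L$ to
$\Fix R_1^s$ with $\ell^1=\ell$ and $\ell^0(t)=U(t)L$. Extend them to
$\R$ by the rule $\ell^s(2k-t)=R^s_k\ell^s(t)$. Set
$V_k=\ker(A_0^k-1)$. As in \eqref{eq:null}, for $s>0$ the end points
of $\ell^s|_{[e,e+k]}$ intersect along $\Fix R_e^0\cap V_k\cap\ker Y$.
The index of this path is therefore independent of $s\in(0,1]$. At
$s=0$ it equals $\sum(\lceil k\theta_j\rceil-1)$.

To compare small $s>0$ with $s=0$, apply $e^{-seY/2}$. The end points
become $U(e)L$ and $e^{skY/2}U(e+k)L$. Decompose $\R^{2n}$ into the
real isotypic components $W_\zeta$ of $A_0$, where $\zeta$ is an
eigenvalue taken up to conjugation. These subspaces are symplectic and
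invariant under $Y$ and $\rho$. When $\zeta^k\neq1$, the end points
are transverse in $W_\zeta$. When $\zeta^k=1$, they are $K$ and
$e^{skY/2}K$, where $K=K_{e,\zeta}=W_\zeta\cap U(e)L$. The resulting
change of the index does not depend on $k$. It lies between $0$ and
$\dim K-\nu_{e,\zeta}$, where $\nu_{e,\zeta}=\dim(K\cap\ker Y)$.
Therefore,
\begin{equation}
\label{eq:iter}
i(c_e^k)-1=E(k)-\sum_{\zeta^k=1}\eta_{e,\zeta},
\qquad
\nu(c_e^k)+1=\sum_{\zeta^k=1}\nu_{e,\zeta},
\end{equation}
for some integers $\eta_{e,\zeta}$, independent of $k$, with
$\nu_{e,\zeta}\leq\eta_{e,\zeta}\leq\dim K_{e,\zeta}$. This gives (a),
(b) and (c).

For $\zeta\neq-1$, the map $(1+A_0)/|1+\zeta|$ is a symplectic square
root of $A_0$ on $W_\zeta$. It commutes with $Y$ and sends
$K_{0,\zeta}$ to $K_{1,\zeta}$. Hence $\eta_{0,\zeta}=\eta_{1,\zeta}$,
and (d) follows.

Finally, $i(c_0^{2k})-\mu_-(x^k)$ is bounded, so $\Delta(x)=2\sigma$.
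Split the return map of $x^k$ into its generalized $1$-eigenspace and
the complement. The complement contributes
$\sum_{k\theta_j\notin\Z}(1-2\{k\theta_j\})$ to
$\mu_-(x^k)-\Delta(x^k)$, where $\{\cdot\}$ is the fractional part;
see \cite{Lo}. The unipotent part contributes at most zero, because it
is a limit of hyperbolic maps with positive spectrum. Thus
$$
\mu_-(x^k)\leq 2E(k)+\#\{j\mid k\theta_j\notin\Z\}=E(k)-E(-k).
\qedhere
$$
\end{proof}

\subsection{The homology of chords}
\label{sec:gf}
We use homogeneous generating functions in the spirit of
\cite{Gi,Th}, arranged so as to respect time reversal. (For Smith
theory in such a setting, cf.\ \cite{Al}.)

Fix a small $\tau_0>0$. For $\tau\in[0,\tau_0]$, the map
$(Q,P)=\varphi_\tau(q,p)$ is Lipschitz-close to the identity and is
given by
$$
Q=q+\partial_PS_\tau(q,P),\qquad p=P+\partial_qS_\tau(q,P).
$$
The function $S_\tau$ is homogeneous of degree two, $C^1$ in all
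variables, and smooth away from the origin. We have $S_0=0$ and
$\partial_\tau S_\tau=H(Q,P)$. Hence, for some $b>0$,
\begin{equation}
\label{eq:S}
S_\tau(q,P)\geq b\tau(|q|^2+|P|^2).
\end{equation}
Let $\mathcal E_N$ be the space of tuples
$(q_0,p_1,q_1,\dotsc,p_{N-1},q_{N-1})$ of vectors in $\R^n$, and set
$p_0=p_N=0$. For
$\vec\tau=(\tau^0,\dotsc,\tau^{N-1})\in[0,\tau_0]^N$, define
$$
F_{\vec\tau}=\sum_{j=0}^{N-1}\Big(q_j\cdot(p_j-p_{j+1})
-S_{\tau^j}(q_j,-p_j)-S_{\tau^j}(q_j,p_{j+1})\Big).
$$
Think of $q_j$ as the position in the middle of a time step of length
$2\tau^j$, and of $p_j$ and $p_{j+1}$ as the momenta at its ends.
These data determine two orbit segments of length $\tau^j$. The
derivative in $q_j$ is the difference of their momenta in the middle
of the step. The derivative in $p_j$ is the difference of the
positions at the junction of two steps. Thus the rays of non-zero
critical points of $F_{\vec\tau}$ correspond to the chords of length
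$t=2\sum\tau^j$.

Near such a ray $F_{\vec\tau}$ is smooth. By the Morse index theorem
for generating functions (see \cite{RS,Th}), its Hessian has index
$nN+i(c)-1$ and nullity $\nu(c)+1$. The radial direction lies in the
kernel.

Let $C_{\vec\tau}=\{F_{\vec\tau}\leq0\}$, and let $\Omega_{\vec\tau}$
be the intersection of this cone with the unit sphere. For regular
$t$, zero is a regular value on the sphere, and we set
$$
\HW^t_*=H_{*+nN}(C_{\vec\tau},C_{\vec\tau}\setminus0)
=\widetilde H_{*+nN-1}(\Omega_{\vec\tau}).
$$
The cones grow with $\vec\tau$, which gives maps $\HW^t\to\HW^{t'}$
for $t<t'$. For an isolated chord $c$, let $\HW_*(c)$ be the local
homology, in degree $*+nN-1$, of the corresponding critical point on
the sphere.

Up to isomorphism, these spaces and maps do not depend on the choices.
Indeed, for fixed $N$ the choices form a convex set, along which no
critical points appear or disappear. Next, appending a step of length
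zero frees the variable $p_N$ and adds the term $q_N\cdot p_N$. Replace
$p_N$ by $sp_N$, $s\in[0,1]$, in all the other terms. This deforms the
new function to $F_{\vec\tau}\oplus(q_N\cdot p_N)$, and the critical
rays correspond to the same chords throughout. The added quadratic
form has index $n$. It follows that the inclusion
\begin{equation}
\label{eq:stab}
C_{\vec\tau}\times\R^n_{q_N}\subset C_{(\vec\tau,0)}\cap\{p_N=0\}
\subset C_{(\vec\tau,0)}
\end{equation}
induces an isomorphism of local homology at the origin. Unless stated
otherwise, we take all $\tau^j$ equal and write $F_t$ and $\Omega_t$.

\begin{Lemma}
\label{lem:HW}
Assume that there are finitely many brake orbits.
\begin{itemize}
\item[(a)] For $t$ below the length of the shortest chord, $\HW^t$ is
  one-dimensional and lies in degree zero.
\item[(b)] If $t_-<t<t_+$ and $[t_-,t_+]$ contains no chord length
  other than $t$, there is a long exact sequence
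  $$
  \dotsb\to\HW_*^{t_-}\to\HW_*^{t_+}\to\bigoplus_c\HW_*(c)
  \to\HW_{*-1}^{t_-}\to\dotsb,
  $$
  where $c$ runs over the chords of length $t$.
\item[(c)] There is $\beta>0$ such that $\HW^t\to\HW^{t'}$ is zero
  whenever $t'-t\geq\beta$.
\item[(d)] $\dim\HW^t\leq\dim\HW^{2t}$ whenever $2t$ is regular.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), take $N=1$ and $t$ small; then the cone is all of $\R^n$.
Since $\partial_tF_t<0$ on the sphere, the sets $\Omega_t$ are, in the
relevant range, the sublevel sets of a $C^1$ function $f$ defined by
$F_{f(y)}(y)=0$. Morse theory for $f$ gives (b).

For (c), realize the map by an inclusion
$C_{(\vec\tau,0,\dotsc,0)}\subset C_{(\vec\tau,\vec\tau')}$, where
$\vec\tau'$ has $N'\geq2$ entries, all equal to $\tau=(t'-t)/2N'$. By
\eqref{eq:stab}, every class in the source is the cross product of a
class of $C_{\vec\tau}$ with the fundamental class of the subspace
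$\Pi=\{p=0\}\subset\mathcal E_{N'}$. Using \eqref{eq:S} and maximizing
over $q$, we get
$$
F_{\vec\tau'}\leq\frac1{8b\tau}\sum|p_j-p_{j+1}|^2-2b\tau\sum|p_j|^2.
$$
For $p_j=\sin(\pi j/N')v$ with $v\in\R^n$, the right hand side is
non-positive once $t'-t\geq\beta:=\pi/2b$. Then $C_{\vec\tau'}$
contains a subspace $\Pi'\supsetneq\Pi$, and
$C_{\vec\tau}\times\Pi'\subset C_{(\vec\tau,\vec\tau')}$. The class of
$\Pi$ vanishes in $H_*(\Pi',\Pi'\setminus0)$, which proves (c).

Time reversal is the linear involution
$$
\iota\colon\ q_j\mapsto q_{N-1-j},\quad p_j\mapsto-p_{N-j},
$$
and it preserves $F_t$. The fixed space of $\iota$ in
$\mathcal E_{2N}$ is a copy of $\mathcal E_N$, on which $F_{2t}$
restricts to $2F_t$. Thus $\Omega_{2t}^\iota=\Omega_t$, and (d) is the
classical Smith inequality; see \cite{tD}.
\end{proof}

\subsection{Local homology of iterated chords}
By the splitting lemma, $\HW(c)$ is the local homology of a function
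of $\nu(c)$ variables, shifted by $i(c)$; see \cite{Ch,GM}. It is
finite-dimensional and supported in $[i(c),i(c)+\nu(c)]$. It is
non-zero in the lowest (respectively, highest) degree of this interval
exactly when that function has a local minimum (respectively,
maximum). In either case $\dim\HW(c)=1$, and we say that $c$ is of
\emph{minimum type} or \emph{maximum type}. A chord with $\nu(c)=0$ is
of both types. When $\dim\HW(c)=1$, we write $\deg c$ for the degree
of the generator.

\begin{Lemma}
\label{lem:loc}
Assume that there are finitely many brake orbits.
\begin{itemize}
\item[(a)] If $g$ divides $k$ and $\nu(c_e^k)=\nu(c_e^g)$, then
  $\HW(c_e^k)$ is isomorphic to $\HW(c_e^g)$ with degrees raised by
  $i(c_e^k)-i(c_e^g)$.
\item[(b)] For odd $k$, we have $\HW_*(c_0^k)\cong\HW_*(c_1^k)$.
\item[(c)] $\dim\HW(c_e^{2k})-\dim\HW(c_e^k)$ is even and
  non-negative. If $c_e^{2k}$ is of maximum type, then so is $c_e^k$.
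\end{itemize}
\end{Lemma}

\begin{proof}
Embed $\mathcal E_N$ into $\mathcal E_{Nk/g}$ by
$j(y)=(y,0,\iota y,0,y,\dotsc)$. This map is conformal and sends
$c_e^g$ to $c_e^k$. Direct differentiation gives
$$
F_{ka}\circ j=(k/g)F_{ga},\qquad
(\nabla F_{ka})\circ j=j\circ\nabla F_{ga}.
$$
So the gradient is tangent to the image of $j$. Since the nullities
agree, this image contains the kernel of the Hessian. Under these two
conditions the degenerate parts of a function and of its restriction
have the same local homology, by \cite[Lemma 7]{GM}. This proves (a).

Part (b) follows by applying $\iota$. For (c), apply the splitting
lemma at $c_e^{2k}$ equivariantly with respect to $\iota$. The
degenerate part for $c_e^k$ is then the restriction of the degenerate
part for $c_e^{2k}$ to the fixed set. Smith theory gives the first
assertion. The second holds because the restriction of a local maximum
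is a local maximum.
\end{proof}

\section{Proofs}

In this section $M$ is real dynamically convex and has finitely many
brake orbits. We write $a_x$, $\theta_{x,j}$, $\sigma_x$ and $E_x$ for
the data of an orbit $x$, and fix one $m$ that serves for all orbits.
By Lemmas \ref{lem:index}(b) and \ref{lem:loc}(a),
\begin{equation}
\label{eq:per}
\HW_{*+E_x(k)}(c_e^k)\text{ depends only on $x$, $e$ and $\gcd(k,m)$.}
\end{equation}
By Lemma \ref{lem:index}(a),
\begin{equation}
\label{eq:supp}
\HW(c_e^k)\text{ is supported in }[k\sigma_x-n+1,\,k\sigma_x].
\end{equation}

\subsection{Proof of Theorem \ref{thm:res}}
Call $T>0$ an \emph{$\eps$-recurrence time} if there are $k_x\in m\N$
such that, for all $x$ and $j$,
$$
|k_xa_x-T|<\eps\quad\text{and}\quad
\operatorname{dist}(k_x\theta_{x,j},2\Z)<\eps.
$$
This holds for large $T$ whenever the linear flow
\begin{equation}
\label{eq:torus}
T\mapsto\big(T/ma_x,\ T\theta_{x,j}/2a_x\big)_{x,j}\bmod 1
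\end{equation}
is close enough to the origin. Hence, for each $\eps$, every
sufficiently long interval in $(0,\infty)$ contains an
$\eps$-recurrence time.

Let $d_x$ be the sum of the even integers nearest to the numbers
$k_x\theta_{x,j}$. Thus $d_x$ is even and
$d_x=T\sigma_x/a_x+O(\eps)$. For fixed $l\neq0$ and small $\eps$, we
have $E_x(k_x+l)=d_x+E_x(l)$. Therefore, for fixed $l\geq1$ and small
$\eps$,
\begin{equation}
\label{eq:rec}
\HW_{*+d_x}(c_e^{k_x+l})\cong\HW_*(c_e^l).
\end{equation}
Set $\delta=\min_x a_x/2$ and $T^\pm=T\pm\delta$. The chords with
length in $[T^-,T^+]$ are exactly the chords $c_e^{k_x}$.

\begin{Lemma}
\label{lem:one}
For all sufficiently small $\eps$ and all sufficiently large
$\eps$-recurrence times $T$, the space $\HW^{T^+}$ is one-dimensional.
Its degree is $d_x$ for some visible orbit $x$.
\end{Lemma}

\begin{proof}
Suppose that $\HW^{T^+}_h\neq0$. By Lemma \ref{lem:HW}(b) and (c),
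there are orbits $x$ and $y$ with the following properties. Some chord
$c_e^{k_x+l}$ of $x$, with $l\geq1$, has homology in degree $h+1$.
Some chord $c_{e'}^{k_y-l'}$ of $y$, with $l'\geq0$, has homology in
degree $h$. Here $l$ and $l'$ are bounded independently of $T$.

Since $i(c_e^l)\geq1$, formula \eqref{eq:rec} gives $h\geq d_x$. By
\eqref{eq:supp}, we have $h\leq d_y$, and $d_y-d_x$ is bounded
independently of $T$. For large $T$ this forces
$\sigma_x/a_x=\sigma_y/a_y$. Then $d_x-d_y=O(\eps)$, and so
$h=d_x=d_y$. In particular, $\HW^{T^+}$ lies in even degrees. It
remains to show that $\chi(T^+)=1$, where $\chi(t)$ is the Euler
characteristic of $\HW^t$.

By Lemma \ref{lem:HW}(b) and (c), $\dim\HW^t$ is at most the total
dimension of the local homology of the chords with length in
$(t,t+\beta+1)$. By \eqref{eq:per}, this is bounded independently of
$t$. Thus $\chi$ takes finitely many values.

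If our claim fails, there are $\kappa\neq0$ and a sequence of
recurrence times with $\eps\to0$, $T\to\infty$ and
$\chi(T^+)=1+\kappa$. Fix a regular $s>\delta$. Far enough along the
sequence, the chords with length in $(T^+,T+s)$ are exactly the chords
$c_e^{k_x+l}$ with $0<la_x<s$. The $d_x$ are even, so \eqref{eq:rec}
and Lemma \ref{lem:HW}(a) and (b) give
$$
\chi(T+s)-\chi(T^+)=\chi(s)-1.
$$
Hence $\chi(T+s)=\chi(s)+\kappa$. The set of values of $\chi$ is
therefore invariant under adding $\kappa$. This is impossible for a
finite set.
\end{proof}

Let $\mathcal I$ be an open interval of regular values. For large $j$,
the interval $2^j\mathcal I$ contains a point $T^+$ as in Lemma
\ref{lem:one}. The set of chord lengths is closed under doubling, so
all the numbers $T^+/2^i$ are regular. Lemma \ref{lem:HW}(d) now gives
$\dim\HW^t\leq1$ on $\mathcal I$. Applying it to $t/2^i$ for large
$i$, together with Lemma \ref{lem:HW}(a), gives $\dim\HW^t\geq1$. This
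proves the first assertion of the theorem.

Denote by $D(t)$ the degree of $\HW^t$, and by $D(t\pm)$ its one-sided
limits. Call $t$ visible if it is the length of a visible chord. In
Lemma \ref{lem:HW}(b), the map $\HW^{t_-}\to\HW^{t_+}$ is an
isomorphism or zero. Thus $D$ changes only at visible lengths. At such
a length,
\begin{equation}
\label{eq:two}
\textstyle\bigoplus_c\HW(c)\text{ has two generators, of degrees }
D(t-)+1\text{ and }D(t+).
\end{equation}
By Lemma \ref{lem:loc}(b) and (c), each brake orbit contributes an
even dimension to this sum. So both generators belong to one orbit.

Let $t<t'$ be consecutive visible lengths, belonging to $x$ and $y$.
Then $t'-t\leq\beta$ and $D(t+)=D(t'-)$. By \eqref{eq:supp} and
\eqref{eq:two}, the difference $t\sigma_x/a_x-t'\sigma_y/a_y$ is
bounded. Hence $\sigma_x/a_x=\sigma_y/a_y$ when $t$ is large. By
\eqref{eq:per}, every visible orbit has arbitrarily long visible
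chords. Since $\sigma_x/a_x=\Delta(x)/\A(x)$, the theorem follows.
\qed

\medskip
Corollary \ref{cor:inf} follows as well. All chords of a strongly
non-degenerate orbit are visible, by \eqref{eq:null}, and we have just
seen that visible chords of distinct orbits have distinct lengths.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:HZ}}
From now on, $T$ is a large $\eps$-recurrence time with $\eps$ small.
By Theorem \ref{thm:res}, the numbers $d_x$ of the visible orbits have
a common value $d$, and $D(T^+)=d$.

Call $x$ \emph{essential} if it has a visible chord $c_e^k$ with
$k\in m\N$. The visible lengths in $[T^-,T^+]$ are the numbers
$k_xa_x$ for essential $x$, and they are pairwise distinct. Let $J(x)$
be the jump of $D$ at $k_xa_x$. By \eqref{eq:two}, $J(x)=1$ if and only
if the two local generators have the same degree. In this case we call
$x$ \emph{balanced}. By \eqref{eq:per}, this property does not depend
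on $T$.

\subsubsection{The total jump}

\begin{Lemma}
\label{lem:sum}
The sum of the jumps $J(x)$ over the essential orbits is equal to $n$.
\end{Lemma}

\begin{proof}
We must show that $D(T^-)=d-n$. Let $t_1=la_x$ be the smallest visible
length. By \eqref{eq:two}, some chord $c_e^l$ of $x$ has homology in
degree $1$. As $i(c_e^l)\geq1$, this chord is of minimum type, and its
homology is one-dimensional. If $l$ were even, the shorter chord
$c_e^{l/2}$ would be visible by Lemma \ref{lem:loc}(c). So $l$ is odd,
and both $c_0^l$ and $c_1^l$ have degree $1$.

By \eqref{eq:per}, a chord $c_e^{k_y-l'}$ of an orbit $y$, with
$l'\geq1$, is visible exactly when $c_e^{l'}$ is. Hence the largest
visible length below $T^-$ is $(k_x-l)a_x$. Both local generators
there have degree
$$
1+E_x(k_x-l)-E_x(l)=d+1-\big(E_x(l)-E_x(-l)\big)\leq d-n.
$$
The inequality follows from Lemma \ref{lem:index}(f) and
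$\mu_-(x^l)\geq n+1$. Thus $D(T^-)\leq d-n$.

In particular, there is a visible length in $[T^-,T^+]$. The first one
carries a generator of degree $D(T^-)+1$. By Lemma \ref{lem:index}(a),
this degree is at least $d-n+1$.
\end{proof}

\subsubsection{The jump at an even iterate}
When the two generators in \eqref{eq:two} have different degrees, the
jump exceeds one if the generator of degree $D(t-)+1$ is the lower of
the two. The next lemma is our tool for ruling this out.

\begin{Lemma}
\label{lem:key}
Let $k$ be odd, and let the chords $c_0^k$ and $c_1^k$ of an orbit $x$
be visible. Then all the chords $c_e^{2^jk}$ have one-dimensional
homology. Suppose that, for some $e$ and $j$,
$$
\deg c_e^{2^ik}\geq\deg c_{1-e}^{2^ik}\quad\text{for }i=0,\dotsc,j.
$$
Then, at $t=2^jka_x$, we have $D(t-)+1=\deg c_e^{2^jk}$ and
$D(t+)=\deg c_{1-e}^{2^jk}$.
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:loc}(c) and
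\eqref{eq:two}. For $t=2^ika_x$ and $t_\pm$ close to $t$, consider the
connecting map
$$
\widetilde H^*(\Omega_{t_-})\to H^{*+1}(\Omega_{t_+},\Omega_{t_-}).
$$
Let $\partial_i$ be its component in the local cohomology of
$c_e^{2^ik}$. We prove by induction that $\partial_i\neq0$ for
$i\leq j$. This gives the first equality of the lemma, and the second
then follows from \eqref{eq:two}.

The full connecting map is non-zero, since $t$ is visible. For $i=0$,
the involution $\iota$ exchanges its two components and acts trivially
on its one-dimensional source. Hence $\partial_0\neq0$.

Assume that $\partial_i\neq0$ and $i<j$. The pair
$(\Omega_{2t_+},\Omega_{2t_-})$ has fixed pair
$(\Omega_{t_+},\Omega_{t_-})$, and $\iota$ fixes $c=c_e^{2^{i+1}k}$.
Let $\partial^{eq}$ be the analog of $\partial_{i+1}$ in
$\Z_2$-equivariant Borel cohomology, reduced by means of a fixed base
point. The ordinary source and target are one-dimensional. So the
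source and target of $\partial^{eq}$ are free modules of rank one over
$H^*(B\Z_2)=\F_2[w]$, and $\partial^{eq}$ reduces to $\partial_{i+1}$
modulo $w$.

By the localization theorem, \cite{tD}, restriction to the fixed sets
is an isomorphism after $w$ is inverted. It identifies $\partial^{eq}$
with $\partial_i\otimes\F_2[w^{\pm1}]$. Therefore
$\partial^{eq}\neq0$, and it sends the generator to $w^u$ times the
generator, where
$$
u=D(2t-)+1-\deg c\geq0.
$$
On the other hand, $D(2t-)+1$ is the degree of one of the two visible
chords of length $2t$, and $c$ has the larger degree by hypothesis.
Thus $u=0$, and $\partial_{i+1}\neq0$.
\end{proof}

\begin{Lemma}
\label{lem:last}
The essential orbit $x$ for which $k_xa_x$ is largest is balanced.
\end{Lemma}

\begin{proof}
Write $k_x=2^jk$ with $k$ odd. Since $D(T^+)=d$, some chord
$c_e^{k_x}$ has homology in degree $d$. But
$i(c_e^{k_x})+\nu(c_e^{k_x})\leq E_x(k_x)\leq d$. So both inequalities
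are equalities, and $c_e^{k_x}$ is of maximum type.

By Lemmas \ref{lem:index}(c) and \ref{lem:loc}(c), each chord
$c_e^{2^ik}$ with $i\leq j$ is of maximum type and has degree
$E_x(2^ik)$. By Lemma \ref{lem:index}(a), the degree of
$c_{1-e}^{2^ik}$ is no greater. Lemma \ref{lem:key} now shows that
$D(t-)+1=d$ at $t=k_xa_x$. As $D(t+)=d$, we get $J(x)=1$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
There is nothing to prove if the number of brake orbits is infinite,
so the lemmas above apply.

Given $T$, take an $\eps'$-recurrence time $T'\gg T$, with $\eps'$ much
smaller than $\eps$ and than the gaps between the visible lengths in
$[T^-,T^+]$. Then $T'-T$ is a $2\eps$-recurrence time at which the
essential orbits appear in the opposite order. By Lemma
\ref{lem:last}, both the first and the last essential orbit at $T$ are
balanced. If there were at most two essential orbits, all of them
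would be balanced, and their number would be $n$ by Lemma
\ref{lem:sum}. Hence there are at least $\min\{n,3\}$ essential
orbits.

Assume (i), and let $x$ be essential. Write $k_x=2^jk$ with $k$ odd. By
Lemmas \ref{lem:index}(e) and \ref{lem:loc}(a) and (b), both chords
$c_e^k$ are visible, and
$$
\deg c_0^{2^ik}-\deg c_1^{2^ik}=i(c_0^{2^ik})-i(c_1^{2^ik})
\quad\text{for all }i\geq0.
$$
By Lemma \ref{lem:index}(d), this difference is zero for $i=0$ and
constant for $i\geq1$. So the hypothesis of Lemma \ref{lem:key} holds
for a suitable $e$, and
\begin{equation}
\label{eq:J}
J(x)=1-\big|i(c_0^{k_x})-i(c_1^{k_x})\big|\leq1.
\end{equation}
By Lemma \ref{lem:sum}, there are at least $n$ essential orbits.

Assume (ii). Let $G$ be the closure of the one-parameter subgroup
\eqref{eq:torus}. By Kronecker's theorem, $G$ projects onto the torus
of the coordinates $T/ma_x$. This projection is open, being a
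surjective homomorphism of tori, and every forward half-orbit is dense
in $G$. Hence there are large $\eps$-recurrence times at which the
numbers $k_xa_x$ appear in any prescribed order. By Lemma
\ref{lem:last}, every essential orbit is balanced. By Lemma
\ref{lem:sum}, there are exactly $n$ essential orbits. \qed

\subsubsection{Proof of Theorem \ref{thm:HZ}}
Assume that the number of brake orbits is finite. All chords have
$\nu=0$, so every brake orbit is essential. Under (ii), we have just
seen that there are exactly $n$ of them. Otherwise, no brake orbit has
a negative real Floquet multiplier. Condition (i) holds by strong
non-degeneracy, so \eqref{eq:J} and Lemma \ref{lem:index}(d) give
$J(x)=1$ for every $x$. By Lemma \ref{lem:sum}, the number of brake
orbits is $n$. \qed

\end{document}
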